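\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Formal ternary laws of finite height]{Formal ternary laws of finite height and symplectic Landweber exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HP}{\mathbb{HP}}
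\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\mMSp}{\mathbf{MSp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsubsection*{Cobordism rings and their algebraic models}

Chromatic homotopy theory rests on three facts about formal group laws. Lazard classified them, Quillen proved that complex cobordism carries the universal one \cite{Qui}, and Landweber gave a criterion for a law to come from a homology theory \cite{Lan}. For symplectic cobordism, classical or motivic, the proposed substitute is Walter's notion of a \emph{formal ternary law} (FTL). It records the four Borel classes of a tensor product of three symplectic planes.

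D\'eglise and Fasel use these laws in their quadratic Riemann-Roch formulas \cite{DF}. They expect every rational FTL to have a logarithm, hope for a chromatic theory, and leave open which laws are representable. Coulette, D\'eglise, Fasel and Hornbostel ask whether the axioms are complete, that is, whether the Walter ring which classifies FTL is the coefficient ring of symplectic cobordism \cite{CDFH}. Morris suggests that there should be a symplectic exact functor theorem \cite{Mor}.

The difficulty is at the prime $2$. Away from $2$, the ring $\MSp_*$ has long been described through two-valued or odd formal groups \cite{BN,Buc,Shi,BM}; see \cite{Gig} for the motivic case. Integrally, Toda and Kozima constructed a ring of formal systems which maps to $\MSp_*$ modulo torsion \cite{TK}, and \cite{BK} gives a recent account of the subrings generated by two-valued laws. Huang has proved Lazard and Quillen theorems for $\eta$-periodic FTL after inverting $2$, and has shown that the latter theorem fails at $2$ in that setting \cite{Hua}.

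In this article we prove the analogues of the three classical theorems for all laws of finite height, the prime $2$ included.

\subsubsection*{The missing axiom and the classification of laws}

We consider FTL with $\epsilon=-1$, the case relevant to topology and to fields containing $\sqrt{-1}$. The known axioms turn out to be incomplete. Call a law \emph{balanced} if
\[
(1+xt)^3 \text{ divides } F_t(x,x,x).
\]
This holds for the law of every $\Sp$-oriented theory, but it does not follow from the other axioms (Proposition \ref{prop:geometric}, Example \ref{ex:bad}). Let $W$ be the graded ring which classifies balanced laws, and let $\fh\subset W$ be the ideal generated by the coefficients of the discriminant of the universal law. A law over $R$ has \emph{finite height} if $\fh R=R$. This is automatic when $2$ is invertible. For a law that comes from a formal group in characteristic $2$, it is the usual condition.

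A formal group law $G$ and an element $\lambda$ with $\lambda^2=0$ define a balanced law on the quotient of $G$ by the involution $u\mapsto \lambda-_Gu$. We call such data, together with a coordinate on the quotient, a \emph{presentation} of the law.

\begin{thmi}[see Theorem \ref{thm:structure}]\label{thmi:lazard}
Over any ring, a balanced law of finite height admits a presentation after a faithfully flat extension. The presentation is locally unique up to isomorphism, and its automorphism group is $\ZZ/2$.
\end{thmi}

The parameter $\lambda$ can be removed if $2$ is invertible, but not in general. It measures the difference between ternary laws and two-valued groups. As a by-product we settle the question of logarithms, for arbitrary $\epsilon$: a rational FTL is strictly isomorphic to the additive one if and only if it is balanced (Corollary \ref{cor:log}).

\subsubsection*{A Quillen theorem for symplectic cobordism}

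Our main result says that the six axioms are exactly the right ones.

\begin{thmi}[see Theorems \ref{thm:quillen} and \ref{thm:motivic}]\label{thmi:quillen}
For every homogeneous $f\in\fh$, the classifying map is an isomorphism
\[
W[1/f]\xrightarrow{\ \sim\ }\MSp_{4*}[1/f].
\]
The same holds for $\mMSp^{4*,2*}(k)$, for any algebraically closed field $k\subset\CC$. Moreover:
\begin{itemize}
\item $\MSp_{4*+1}[1/f]$ is an invertible module over an explicit quotient of $W[1/f]/2$;
\item $\MSp_{4*+2}[1/f]$ is its tensor square;
\item $\MSp_{4*+3}[1/f]=0$.
\end{itemize}
\end{thmi}

Thus, at each finite height, symplectic cobordism follows the pattern of real $K$-theory, and the whole ring is computed, torsion included. The localization cannot be omitted, because $W$ has non-zero elements of negative degree (Example \ref{ex:bad}).

\subsubsection*{The symplectic exact functor theorem}

Let $B$ be the $W$-algebra which classifies presentations with $\lambda=0$. It carries a formal group law.

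\begin{thmi}[see Theorem \ref{thm:left}]\label{thmi:left}
Let $F$ be a graded balanced law of finite height over $R$. Assume that the formal group law over $R\otimes_WB$ is Landweber exact. Then
\[
X\longmapsto \MSp_*(X)\otimes_WR
\]
is a multiplicative $\Sp$-oriented homology theory. Its coefficient ring in degrees $4*$ is $R$, and its law is $F$. The same formula defines a homology theory on $\SH(k)$, for any field $k$ of characteristic different from $2$ which contains $\sqrt{-1}$. For $k=\overline\QQ$, its coefficient ring in bidegrees $(4*,2*)$ is $R$.
\end{thmi}

For the multiplicative law this recovers the Conner--Floyd theorem for $\KO$ \cite{CF}, whose motivic form is due to Panin and Walter \cite{PW3}. At every finite height it produces $\Sp$-oriented theories which are not complex orientable (Example \ref{ex:higher}).

We do not determine $\MSp_*$ along the locus of infinite height, and we do not treat motivic cobordism over fields in which $-1$ is not a square (see Remark \ref{rem:real}).

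\subsubsection*{Plan of the article}

Section 1 introduces balanced laws and their presentations, and examines laws over a field. Section 2 proves Theorem \ref{thmi:lazard} by adapting Weil's group chunk argument \cite{Wei} to non-reduced and non-noetherian rings. Section 3 proves Theorem \ref{thmi:quillen}. The structure of $W$ determines both the differentials and the convergence of the localized Adams--Novikov spectral sequence. Section 4 deduces Theorem \ref{thmi:left} and gives examples.

\section*{Notations}

Rings are commutative. We write $L$ for the Lazard ring, and $R_f=R[1/f]$. We identify an FTL $F_t=1+F_1t+\dots+F_4t^4$ with the monic polynomial
\[
F(x,y,z;Z)=Z^4-F_1Z^3+F_2Z^2-F_3Z+F_4,
\]
and speak of the roots of $F(x,y,z)$. Except in Section \ref{sec:log}, we put $\epsilon=-1$.

The classical and motivic symplectic cobordism spectra are $\MSp$ and $\mMSp$. The first Borel (or symplectic Pontryagin) class of a plane is normalized so that it maps to $-c_2$ in complex cobordism.

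\section{Balanced formal ternary laws}

\subsection{The axioms}

\begin{num}
For $\epsilon=-1$, the definition in \cite[\S3.1]{DF} asks that $F$ be symmetric in $x,y,z$ and satisfy the following conditions.
\begin{itemize}
\item \emph{Neutral element}: $F(x,0,0;Z)=(Z-x)^4$.
\item \emph{Semi-neutral element}: $F(x,x,0;0)=0$.
\item \emph{Associativity}: the product $\prod_r F(r,u,v;Z)$, taken over the roots $r$ of $F(x,y,z)$, is symmetric in $x,y,z,u,v$.
\end{itemize}
It follows that the iterated product of any odd number of variables is symmetric and independent of the bracketing.
\end{num}

\begin{df}
An FTL is \emph{balanced} if $(Z-x)^3$ divides $F(x,x,x;Z)$. It has \emph{finite height} if the coefficients of its discriminant, a series in $x,y,z$, generate the unit ideal.
\end{df}

Both properties are invariant under changes of the coordinate $x$. The universal ring $W$ of balanced laws is graded by giving degree $i+j+k-l$ to the coefficient of $x^iy^jz^k$ in $F_l$. The ideal $\fh$ is homogeneous.

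\begin{prop}\label{prop:geometric}
Let $\E$ be an $\Sp$-oriented ring spectrum, either classical, or motivic over a field of characteristic different from $2$ which contains $\sqrt{-1}$. Then the Borel polynomial of $U_1\otimes U_2\otimes U_3$ on $(\HP^\infty)^3$ is a balanced FTL.
\end{prop}

\begin{proof}
Symmetry and associativity come from the tensor product and the splitting principle \cite{PW1,DF}. Let $H$ be the trivial plane. Then $U\otimes H\otimes H\simeq U^{\perp 4}$; in the motivic case this uses $\sqrt{-1}$. Also $U\otimes U\otimes H$ has $H$ as an orthogonal summand. These two facts give the neutral and semi-neutral axioms.

Let $N$ be the normalizer of the diagonal torus in $\Sp(1)$, respectively in $\mathrm{SL}_2$. The fibre of $BN\to\HP^\infty$ has Euler characteristic $1$, so the transfer shows that restriction to $BN$ is injective in $\E$-cohomology \cite{BG,Lev3}. Let $e_1,e_2$ be the standard basis of the standard representation $U$. The plane spanned by $e_1\otimes e_1\otimes e_2$ and $-e_2\otimes e_2\otimes e_1$ is stable under $N$, and is $N$-equivariantly isometric to $U$. Permuting the factors gives three such planes, which are mutually orthogonal. So $(Z-x)^3$ divides $F(x,x,x;Z)$ over $BN$, hence over $\HP^\infty$.
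\end{proof}

We obtain graded homomorphisms $W\to\MSp_{4*}$ and $W\to\pi_{4*,2*}\mMSp$.

\begin{rem}\label{rem:real}
If $-1$ is not a square, the axioms of \cite{DF} involve $\epsilon$ and rest on the formula $b(U,-\psi)=\langle-1\rangle b(U,\psi)$. We do not use this formula. It is not preserved when an orientation $b$ is replaced by $b+ab^2$ with $\langle-1\rangle a\neq a$. So some further structure is needed over such fields, such as the involutions of \cite{Hua}.
\end{rem}

\subsection{Presentations}

\begin{df}
A \emph{presentation} over $R$ is a triple $(G,\lambda,\pi)$ consisting of a formal group law $G$, an element $\lambda\in R$ with $\lambda^2=0$, and a series
\[
\pi(u)=c_0n+c_1n^2+\cdots,\qquad c_0\in R^\times,
\]
where $n=-u\,j(u)$ and $j(u)=\lambda-_Gu$. An \emph{isomorphism} from $(G,\lambda,\pi)$ to $(G',\lambda',\pi')$ is a series $\theta(u)=e'+_{G'}\theta_0(u)$ such that $\pi'\theta=\pi$, where $e'$ is nilpotent and $\theta_0\colon G\to G'$ is an isomorphism.
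\end{df}

\begin{num}\label{num:presentation}
Presentations are classified by the ring $B^\sharp=B[\lambda]/(\lambda^2)$, where $B=L[c_0^{\pm1},c_1,\dots]$.

The ring $R[[u]]$ is free over $R[[\pi]]=R[[n]]$, with basis $1,u$. Over $B^\sharp$, the series $u-j(u)$ is not a zero divisor, so $B^\sharp[[\pi]]$ is the ring of invariants of $j$. Hence, over any $R$, the map $j$ is the canonical involution of this quadratic algebra. In particular, isomorphisms commute with $j$.

Put $\Sigma(a,b,c)=a+b+c-\lambda$, computed in $G$. Then $j\Sigma(a,b,c)=\Sigma(ja,jb,jc)$ and $\Sigma(a,b,jb)=a$. The formula
\begin{equation}\label{eq:law}
F(\pi a,\pi b,\pi c;Z)=\prod_{i,i'\in\{0,1\}}\bigl(Z-\pi\Sigma(a,j^ib,j^{i'}c)\bigr)
\end{equation}
therefore defines $F$ over $B^\sharp$, and then over $R$ by specialization. This is a balanced FTL. Only the neutral axiom needs comment: for $b=c=0$ the roots are $\pi a$, $\pi a$ and $\pi(a\pm\lambda)$, and their product is $(Z-\pi a)^4$ because $\lambda^2=0$. The law has finite height if and only if $[2]_G\neq0$ over every residue field of $R$.

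For $\lambda=0$ we recover the modulus square construction of \cite{BN}, as used in \cite{CDFH}.
\end{num}

\begin{ex}\label{ex:bad}
(1) In characteristic $2$, take $G=\widehat{\mathbb G}_m$, $\lambda=0$ and $x=w+w^{-1}$, and let $F_t$ be the resulting law. Over $\FF_2[\zeta]/(\zeta^2-1)$, consider $F_{\zeta t}$. Its roots are $x(\zeta w_1w_2^{\pm1}w_3^{\pm1})$, so it is symmetric and associative. The neutral and semi-neutral axioms also hold. It is an FTL of finite height, but it is not balanced: on the diagonal its triple root is $\zeta x$.

(2) Over $\FF_2[s]/(s^2)$, put $F=Z^4+(x+y+z)^4+sC$, where $C$ is the sum of the six monomials of type $x^2y$. This $C$ vanishes at $(x,0,0)$, $(x,x,0)$ and $(x,x,x)$. The first two power sums of the roots $r$ of $F$ vanish, so $\sum_rC(r,u,v)=0$. The fivefold product is therefore $Z^{16}+(x+y+z+u+v)^{16}$. So $F$ is a balanced FTL, and $W$ is non-zero in degree $-1$, whereas $\MSp_{-4}=0$.
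\end{ex}

\subsection{Laws over a field}

Let $\kappa$ be a field, and let $D$ be the set of elements of positive valuation in an algebraic closure of $\kappa((b))$. Series over $\kappa$ can be evaluated on $D$. A non-zero series in one variable has no zero in $D\setminus\{0\}$, and a non-zero series in $m$ variables does not vanish identically on $D^m$.

\begin{lm}\label{lm:field}
Let $F$ be an FTL over $\kappa$.
\begin{enumerate}
\item If $\kappa$ has characteristic different from $2$, then $F$ has finite height.
\item If $F$ has finite height, there are an abelian group $A$ without $2$-torsion and a bijection $A/{\pm1}\to D$, $\alpha\mapsto[\alpha]$, with $[0]=0$, such that the roots of $F([\alpha],[\beta],[\gamma])$ are the four elements $[\alpha\pm\beta\pm\gamma]$.
\end{enumerate}
\end{lm}

\begin{proof}
Associativity with two variables set to $0$ gives
\[
F(x,y,z;Z)^4=\prod_sF(x,s,0;Z),
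\]
where $s$ runs over the roots of $F(y,z,0)$. Let $m_1,\dots,m_r$ be the multiplicities of the roots of $F(x,y,0)$. Each $s$ is non-zero, so the substitution $y\mapsto s$ is injective, and $F(x,s,0)$ has the same multiplicities. For distinct $s$ these polynomials are coprime, since they reduce to $(Z-s)^4$ at $x=0$. So every product $m_im_{i'}$ is divisible by $4$. The multiplicities are therefore $(4)$ or $(2,2)$, and $F(x,y,z)$ has respectively one or four distinct roots.

Suppose that they are $(4)$ and that $2\neq0$. The root of $F(x,y,0)$ is then $F_1(x,y,0)/4=x+y+\cdots$, which contradicts the semi-neutral axiom. This proves (1).

Now let $F$ have finite height, and let $x*y$ be half the multiset of roots of $F(x,y,0)$. This two-valued product is commutative and associative. It satisfies $x*0=\{x,x\}$ and $0\in x*x$, and $x*y*z$ is the multiset of roots of $F(x,y,z)$.

We claim that the two generic values of $x*y$ are conjugate over the fraction field of $\kappa[[x,y]]$. Otherwise they are series $Z_1,Z_2$ in $x^{1/q},y^{1/q}$, for some power $q$ of the characteristic exponent. By associativity,
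\[
Z_1(Z_2(x,y),z)=Z_i(x,Z_{i'}(y,z))
\]
for some $i,i'$. Setting $x=0$ gives $i'=1$, setting $z=0$ gives $i=2$, and setting $y=0$ gives $Z_1=Z_2$, which is absurd.

Since $y\in(x*x)*y$, one has $y\in x*z$ for some generic value $z$ of $x*y$, and hence for both. By specialization, $z\in x*y$ implies $y\in x*z$ for all $x,y,z\in D$. In particular, $0\in x*y$ if and only if $x=y$.

Suppose that $x*x=\{0,0\}$ for some $x\neq0$. Then the series $F_2(x,x,0)$ is zero, so this holds for all $x$. Any $z$ lies in some $x*y$, and $x*(x*y)=\{y,y,y,y\}$, so $x*z$ always has a double value. This is a contradiction.

We now apply the classification of Buchstaber, Gaifullin and Veselov \cite{BGV}. It concerns finitely generated commutative two-valued groups in which $0\in x*y$ is equivalent to $x=y$. Such a group either has the form $A/{\pm1}$, or belongs to one of two further series, all of whose members contain an element $x\neq0$ with $x*x=\{0,0\}$. So every finitely generated subgroup of $D$ has the form $A/{\pm1}$, with $A$ free of $2$-torsion. A lift of $*$ to a group law on $\{0\}\sqcup\bigl((D\setminus\{0\})\times\{\pm\}\bigr)$ involves finitely many choices for each pair of elements. By compactness, $D$ itself has this form.
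\end{proof}

In particular, $\fh$ contains a power of $2$.

\section{The moduli of laws of finite height}

\subsection{Points}

\begin{num}\label{num:points}
Let $(R,\fm,\kappa)$ be a local ring. Localize $R[[b]]$ at the prime $\fm[[b]]$. Choose a faithfully flat local extension $K$ of the result in which every monic polynomial splits, and whose residue field is an algebraic closure of $\kappa((b))$. The ring $K$ is henselian.

A series outside $\fm[[b]]$ has an invertible coefficient, so multiplication by it is a split injection $R\to R[[b]]$. Hence $R\to K$ is universally injective. Such maps descend flatness and faithful flatness \cite[Tag 08XD]{Sta}.

A \emph{test ring} is a $K$-algebra $K'$ with $K'_\red=K_\red$. A \emph{point} of $K'$ is an element of the radical of $b\cO$, where $\cO$ is the integral closure of $R[[b]]$ in $K'$. Each point is a root of a monic polynomial over $R[[b]]$ which is a power of the variable modulo $b$. By Weierstrass division, any series over $R$ can thus be evaluated at points, compatibly with substitution and with maps of test rings.

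Nilpotent elements are points, and so are the roots of $F(p,q,r)$ when $p,q,r$ are points. Reduction to the residue field maps the points onto $D$. Identities in $K[[\xi_1,\dots,\xi_m]]$ will be obtained from the test rings $K[[\xi]]/(\xi)^i$.
\end{num}

\subsection{Existence of presentations}

\begin{thm}\label{thm:existence}
Let $F$ be an FTL of finite height over a local ring $R$. Assume that $F$ is balanced or that $2\in R^\times$. Then $F$ has a presentation over $K$.
\end{thm}

\begin{proof}
Fix the group $A$ given by Lemma \ref{lm:field} for the reduction of $F$. It is infinite. A choice of elements of $A$ is called \emph{general} if they are chosen in turn, each outside a finite set which depends on the previous data. We work over an arbitrary test ring.

\medskip
\emph{Step 1: a partial addition.} An \emph{oriented point} is a point $p$ together with a \emph{residue} $\bar p\in A\setminus\{0\}$ such that $p$ reduces to $[\bar p]$. A family of oriented points is \emph{admissible} if no proper non-empty subfamily has residues of sum $0$.

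Let $p,q,r$ be admissible. Since $A$ has no $2$-torsion, $[\bar p+\bar q+\bar r]$ is a simple root of the reduction of $F(p,q,r)$. Let $p+q+r$ be the unique root of $F(p,q,r)$ which lifts it, oriented by $\bar p+\bar q+\bar r$ if this is non-zero. For five admissible points, the corresponding root of the fivefold product is also residually simple. So:
\begin{enumerate}[label=(\Alph*)]
\item On admissible families, $(p+q+r)+s+t$ is symmetric in its five arguments.
\end{enumerate}

Since $F(x,0,0;0)=x^4$, Weierstrass preparation writes $F(x,y,z;Z)$ as a unit times a monic quartic $F^*(y,z,Z;x)$ in $x$. Modulo $\fm$ one has $F^*(y,z,Z;x)=F(Z,y,z;x)$, because by Lemma \ref{lm:field} both sides have the same roots in $D$ wherever the discriminant does not vanish. Hensel's lemma for $F^*$ then gives:
\begin{enumerate}[label=(\Alph*),resume]
\item If no non-empty subsum of $\alpha,\bar q,\bar r$ is zero, then $p\mapsto p+q+r$ is a bijection from the points of residue $\alpha$ to the points of residue $\alpha+\bar q+\bar r$.
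\end{enumerate}

\emph{Step 2: a torsor.} Identify two maps on oriented points if they agree over all but finitely many residues. For $\bar q+\bar r\neq0$, the map $\tau_{q,r}\colon p\mapsto p+q+r$ is invertible in this sense, by (B). From (A) we get:
\begin{enumerate}[label=(\Alph*),resume]
\item If no non-empty subsum of $\bar q,\bar r,\bar s,\bar t$ is zero, then $\tau_{q,r}\tau_{s,t}=\tau_{q+r+s,t}$, and this map is symmetric in $q,r,s,t$.
\end{enumerate}
Using (B), write each of $s$ and $t$ as a general sum of three points. Then (C) expresses $\tau_{s,t}$ as a product of three maps $\tau$ with general indices, and each of these commutes with a given $\tau_{q,r}$. So the maps $\tau$ generate an abelian group $H$, which we write additively.

By (C), the element $\tau_{q,r}-\tau_{q',r}$ does not depend on the general point $r$; if $\bar q+\bar q'=0$, compare through a third general point. Denote this element by $q-q'$. These differences are additive, so they define a map from the oriented points to an $H$-torsor $T$, and the residue extends to a map $T\to A$. The first map is injective by (B).

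By (C) one has $(p+q+r)-p=\tau_{q,r}$. Hence $h(p)-p=h$ for $h\in H$ and $p$ general. Together with (B), this shows that the oriented points are exactly the elements of $T$ with non-zero residue.

Again by (C), $\tau_{q,r}-\tau_{q',r}=q-q'$ whenever $\tau_{q,r}$ is defined and $q'$ is general. So the partial addition extends uniquely to a map $\Sigma\colon T^3\to T$ which is $H$-equivariant in each variable. It is symmetric and associative, since it is so on general arguments.

Reversing the orientation defines an involution $j$ of $T$ and an involution $\vartheta$ of $H$, with
\[
j(a+h)=ja+\vartheta h,\qquad j\Sigma(a,b,c)=\Sigma(ja,jb,jc).
\]
For $a\in T$ of non-zero residue, let $\pi a$ be the underlying point. If $a$ has residue $0$, write $a=\Sigma(p,q,r)$ with $p,q,r$ admissible, and let $\pi a$ be the root $p+q+r$. By (A), this root is unchanged when a general $\tau_{s,t}$ is moved from one argument to another. Such moves connect any two decompositions of $a$, so $\pi$ is well defined. Clearly $\pi j=\pi$.

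Equalities in $T$ can be tested by adding general points of $K$. Hence all these constructions are functorial in the test ring.

\medskip\emph{Step 3: formula \eqref{eq:law} holds for all $a,b,c\in T$.} Choose general decompositions $a=\Sigma(a_1,a_2,a_3)$, $b=\Sigma(b_1,b_2,b_3)$ and $c=\Sigma(c_1,c_2,c_3)$. Consider the product of these nine points, a polynomial of degree $256$. Its residual roots correspond to choices of signs. Those of the form $[\bar a\pm\bar b\pm\bar c]$ come only from the signs which are constant on each triple. We compute the corresponding Hensel factor, of degree $4$, in two ways.

Bracketing by triples gives $F(\pi a,\pi b,\pi c;Z)$. Now multiply $a_1,b_1,c_1$ first, then multiply by $a_2,b_2$, then by $c_2,a_3$, and finally by $b_3,c_3$. For the four choices of signs in question, every stage is admissible. Indeed, each subsum that must be non-zero contains a non-empty proper part of one of the triples. This bracketing gives the right-hand side of \eqref{eq:law}.

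\medskip
\emph{Step 4: the formal group.} Choose oriented points $q,r$ of $K$ with $\bar q\pm\bar r\neq0$. The element $[\bar q+\bar r]$ is a double root of the reduction of $F^*(q,r,0;x)$. Let $p\in K$ be a root lifting it, oriented by $-\bar q-\bar r$. Then $e=\Sigma(p,q,r)$ satisfies $\pi e=0$.

Call $h\in H$ \emph{infinitesimal} if it vanishes over $K_\red$. For $\xi$ nilpotent, let $p_\xi$ be the oriented point whose underlying element is the sum of $p$ and $\xi$ in the ring. The map $\xi\mapsto p_\xi-p$ identifies nilpotent elements with infinitesimal elements of $H$. By functoriality, their addition is given by a formal group law $G$ over $K$, and $\vartheta$ acts by an automorphism of $G$.

Similarly, $\pi(\xi):=\pi(e+\xi)$ is a power series without constant term. It is a residually simple root of $F(p_\xi,q,r)$, so it is a unit multiple of $F(p_\xi,q,r;0)$, and hence of $F^*(q,r,0;p_\xi)$. Its reduction modulo the maximal ideal of $K$ therefore has order exactly $2$.

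Define $\mu(a)\in H$ by $\Sigma(x,a,ja)=x+\mu(a)$. Then
\[
\vartheta\mu(a)=\mu(a),\qquad \mu(a+h)=\mu(a)+h+\vartheta h.
\]
We show that $\mu=0$.

Work first over $K_\red$. If $\pi e_1=\pi e_2=0$, the neutral axiom and \eqref{eq:law} give $\Sigma(a,e_1,e_2)=a$ for every oriented point $a$. So $e$ is the only zero of $\pi$ over $K_\red$. For $\bar a\neq0$, the semi-neutral axiom and \eqref{eq:law} give $\pi(e+\mu(a))^2=0$. It follows that, over any test ring, $\lambda:=je-e$ and $\mu(a)$ are infinitesimal.

Let $\bar a\neq0$, and suppose that $\kappa$ has characteristic $2$. Then $F$ is balanced and $3$ is a unit. The roots of $F(\pi a,\pi a,\pi a)$ are $\pi(a+\mu(a))$, three times, and a fourth one which is residually different. So
\[
(Z-\pi a)^3=(Z-\pi(a+\mu(a)))^3,
\]
and therefore $\mu(a)=0$.

Suppose instead that $2$ is a unit. The reduction of $\vartheta$ is not the identity of $G$, for otherwise \eqref{eq:law} would show that the reduction of $F$ has a quadruple root. As $\vartheta$ is an involution, its reduction has derivative $-1$. So $\vartheta-1$ is an automorphism of $G$, and again $\mu(a)=0$.

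In both cases it follows that $\vartheta=-1$ on $H$ and that $\mu=0$ on $T$. In the coordinate $\xi$ on $e+G$, we thus have $j(\xi)=\lambda-_G\xi$, and $\Sigma$ is given by the formula of \ref{num:presentation}.

\medskip
\emph{Step 5: conclusion.} By \eqref{eq:law}, the roots of $F(p,0,0)$ are $p$, $p$, $p_\lambda$ and $p_{[-1]\lambda}$. The neutral axiom gives $\lambda\cdot[-1]_G(\lambda)=0$, that is, $\lambda^2=0$.

Next, consider the Hensel factor of $F(x,q,r;Z)\in K[[x]][Z]$ which belongs to the residual double root $[\bar q+\bar r]$. By \eqref{eq:law}, its roots at $x=\pi(\xi)$ are $p_\xi$ and $p_{j(\xi)}$. Evaluating it at $Z=p$ shows that $n=-\xi j(\xi)$ is a power series in $\pi(\xi)$, without constant term. Both $n$ and $\pi$ have residual order $2$, so this series is invertible. Hence $(G,\lambda,\pi)$ is a presentation. Its law is $F$, by Step 3 and because the substitution $x\mapsto\pi(\xi)$ is injective.
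\end{proof}

\subsection{The structure of the Walter ring}

\begin{prop}\label{prop:unique}
Let $R$ be a local ring. Two presentations over $R$ of the same law of finite height become isomorphic over $K$. The automorphisms of such a presentation over $R$ are exactly $1$ and $j$, and these differ over $\kappa$.
\end{prop}

\begin{proof}
Use primes for the second presentation. Both $G$ and $G'$ define group structures on the points of $K$, without residual $2$-torsion. At a point $\beta$ which is residually non-zero, $\beta-j(\beta)$ is a unit, so $\pi$ is \'etale there. The same holds for $\pi'$.

Choose such a point $\beta_1$, and a point $\beta_1'$ with $\pi'\beta_1'=\pi\beta_1$. There is a unique invertible series $\theta_1$ with $\pi'(\beta'_1+\theta_1\xi)=\pi(\beta_1+\xi)$. Complete $\beta_1$ to a triple $\beta_1,\beta_2,\beta_3$ whose reductions have no vanishing proper subsum. We can choose $\beta_2',\beta_3'$ with $\pi'\beta_i'=\pi\beta_i$ so that $\pi'\Sigma'(\beta'_1,\beta'_2,\beta'_3)$ and $\pi\Sigma(\beta_1,\beta_2,\beta_3)$ reduce to the same simple root of $F$. Define $\theta_2,\theta_3$ like $\theta_1$. By uniqueness in Hensel's lemma,
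\[
\pi\bigl(\Sigma(\beta_1,\beta_2,\beta_3)+\xi_1+\xi_2+\xi_3\bigr)=\pi'\bigl(\Sigma'(\beta'_1,\beta'_2,\beta'_3)+\theta_1\xi_1+\theta_2\xi_2+\theta_3\xi_3\bigr).
\]

Take first a triple whose total is residually non-zero. Then $\theta_1\xi_1+\theta_2\xi_2+\theta_3\xi_3$ is a function of $\xi_1+\xi_2+\xi_3$, so $\theta_1$ is an isomorphism $G\to G'$. Take next a triple with $\Sigma(\beta_1,\beta_2,\beta_3)=0$, and put $e'=\Sigma'(\beta'_1,\beta'_2,\beta'_3)$. We get $\pi(\xi)=\pi'(e'+\theta_1\xi)$. In particular $e'j'(e')=0$, so $e'^2$ is a multiple of $e'\lambda'$, and $e'^3=0$. This is the required isomorphism.

Let $\theta$ be an automorphism. It sends $\beta_1$ to $\beta_1$ or to $j\beta_1$. After composing with $j$ we may assume that it fixes $\beta_1$. Then $\theta(\beta_1+\xi)=\beta_1+\xi$ because $\pi$ is \'etale there, so $\theta=1$ over $K$, and hence over $R$. Finally $j\neq1$ over $\kappa$, since $[2]_G\neq0$ there.
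\end{proof}

\begin{num}\label{num:X}
Let $\cX$ be the quotient stack of $\Spec B$ by all changes of the coordinate $u$ which fix the origin. It classifies formal groups together with a coordinate $x$ on their quotient by $-1$. Put $P=\Gamma(\cX,\cO)$, graded by rescaling $x$. The coefficients of the law \eqref{eq:law} are invariant, so there is a graded map $W\to P$.
\end{num}

\begin{thm}\label{thm:structure}
Let $f\in\fh$.
\begin{enumerate}
\item The map $W_f\to B^\sharp_f$ is faithfully flat. The isomorphisms between two presentations of the same law of finite height form a $\ZZ/2$-torsor.
\item The map $\cX_f\to\Spec P_f$ is a gerbe banded by $\ZZ/2$, whose generator acts as the inversion of the formal group. If a law of finite height over $R$ has a presentation $(G,\lambda,\pi)$, then
\[
R\otimes_WP=R[t]/(t^2,\ 2t-\lambda).
\]
\item The map $W_f\to P_f$ is injective, and $\fa=2P_f$ is contained in $W_f$. Locally on $\Spec W_f$, the ring $P_f/\fa$ is free over $W_f/\fa$, with a basis of the form $1,\sigma$.
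\end{enumerate}
\end{thm}

\begin{proof}
(1) An isomorphism of presentations has $e'^3=0$, as above, so isomorphisms form an affine scheme. By Proposition \ref{prop:unique}, applied to the local rings of the automorphism scheme, the latter is the constant group $\ZZ/2$. Over a local ring, the scheme of isomorphisms becomes $\ZZ/2$ after extension to $K$. So it is faithfully flat by \ref{num:points}, and it is a torsor.

Let $R$ be a local ring of $W_f$. By Theorem \ref{thm:existence}, the universal law has a presentation $(G,\lambda,\pi)$ over $K$. The algebra $K\otimes_WB^\sharp$ classifies second presentations of this law. It has an \'etale double cover which classifies second presentations together with an isomorphism to the first.

Such data amount to a zero $e$ of $\pi$, taken as the new origin, and a coordinate centred at $e$. Indeed, any such choice gives a presentation, for two reasons. The new parameter is a unit multiple of $je-e$, and $(je-e)^2=(je+e)^2=\lambda^2=0$. The new norm $n$ is a series in $\pi$, without constant term and of residual order $2$.

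The double cover is therefore
\[
\bigl(K[[u]]/(\pi)\bigr)[t_0^{\pm1},t_1,t_2,\dots],
\]
which is free over $K$. So $K\otimes_WB^\sharp$ is faithfully flat over $K$, and $R\otimes_WB^\sharp$ is faithfully flat over $R$.

(2) By (1), the stack $\cX^\sharp_f$ of presentations and their isomorphisms is a $\ZZ/2$-gerbe over $\Spec W_f$. An object of $\cX_f$ is an object of $\cX_f^\sharp$ together with a zero $t$ of $\pi$ which is fixed by $j$. These conditions read $t^2=0$ and $2t=\lambda$. The involution $j$ acts trivially on this finite scheme, which therefore descends to a finite $W_f$-algebra $\widetilde W$. Then $\cX_f$ is the pullback of the gerbe to $\Spec\widetilde W$. Taking global functions gives $P_f=\widetilde W$.

(3) By (2), the base change of $W_f\to P_f$ to $B_f^\sharp$ is the map
\[
B_f[\lambda]/(\lambda^2)\longrightarrow B_f[t]/(t^2),\qquad\lambda\mapsto2t.
\]
The ring $B$ is torsion-free. So this map is injective, its image contains $2B_f[t]/(t^2)$, and that ideal corresponds to $(2,\lambda)$. Modulo it, the target is free over the source with basis $1,t$. All these assertions descend by (1).
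\end{proof}

\subsection{Logarithms}\label{sec:log}

Call a formal group law \emph{odd} if its inverse is $u\mapsto-u$. In this section $\epsilon$ is arbitrary. Recall from \cite[\S3.1]{DF} that the neutral axiom then reads $F_t(x,0,0)=(1+xt)^2(1-\epsilon xt)^2$, and that one also requires $F_t(-\epsilon x,y,z)=F_{-\epsilon t}(x,y,z)$. When $2$ is invertible, the ring of coefficients is a product of two rings on which $\epsilon=-1$ and $\epsilon=1$.

\begin{cor}\label{cor:log}
Let $R$ be a $\ZZ[1/2]$-algebra.
\begin{enumerate}
\item For $\epsilon=-1$, every FTL over $R$ is balanced. There is a unique odd formal group law $G$ such that the roots of $F(u^2,v^2,w^2)$ are $(u\pm_Gv\pm_Gw)^2$.
\item For $\epsilon=1$, let $F^G$ be the law whose roots are the sums $\pm x\pm_Gy\pm_Gz$ with an odd number of minus signs. Every FTL over $R$ is, locally on $\Spec R$, equal to $F^G_t$ or to $F^G_{-t}$, for a unique odd $G$. It is balanced exactly in the first case.
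\item An FTL over a $\QQ$-algebra is strictly isomorphic to the additive FTL if and only if it is balanced.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The law has finite height by Lemma \ref{lm:field}, and it is balanced by Theorem \ref{thm:existence}. By Theorem \ref{thm:structure}, $W[1/2]=P[1/2]$. An object of $\cX[1/2]$ has, \'etale locally, a coordinate $u$ with $x=u^2$. This coordinate is unique up to sign, and the formal group law is odd in it. So $P[1/2]$ classifies odd laws.

(2) The formula $F^+_{-t^2}(x^2,y^2,z^2)=F_tF_{-t}$ defines an FTL $F^+$ with $\epsilon=-1$, whose roots are the squares of those of $F$. By (1), $F_tF_{-t}=F^G_tF^G_{-t}$ for a unique odd $G$.

The differences of the eight sums $\pm x\pm_Gy\pm_Gz$ are invertible in $R((x))((y))((z))$, and the idempotents of this ring lie in $R$. So, locally on $\Spec R$, the roots of $F$ are four of these sums, one from each opposite pair. This set of roots is stable under changing the signs of two variables. Hence it is the set of roots of $F^G_t$ or that of $F^G_{-t}$. On the diagonal these two laws have the triple roots $x$ and $-x$ respectively.

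(3) The logarithm of $G$ gives a strict isomorphism with the additive law, in the coordinate $u^2$ in case (1). Conversely, the additive law is balanced.
\end{proof}

The unbalanced law $F^G_{-t}$, for $G$ additive, is the second law of degree zero found in \cite{CDFH}. Assertion (2) should be compared with Huang's theorem \cite{Hua}, which uses different axioms.

\section{Symplectic cobordism at finite height}

Fix a homogeneous element $f\in\fh$ and put $\M=\MSp[1/f]$. We filter homotopy groups by the Adams--Novikov filtration $\mathrm F^s$.

\subsection{The Euler class of the adjoint bundle}

The bundles and Euler classes used here go back to Ray and Gorbunov \cite{Ray,GR}.

\begin{num}\label{num:euler}
For quaternionic line bundles $U_1,U_2$, the real bundle $V=\Hom_{\mathbb H}(U_1,U_2)$ of rank $4$ is $\MSp$-orientable. Indeed, the tautological map $U_1\to U_2$ over $V$ is an isomorphism outside the zero section, and so defines a map $\Th(V)\to\mathrm{BSp}$. On a fibre this is a generator of $\pi_4\mathrm{BSp}$. The first Borel class therefore pulls back to a Thom class.

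Let $U$ be the tautological bundle on $\HP^\infty$, with first Borel class $x$. Then $\Hom_{\mathbb H}(U,U)=\ad\oplus\mathbb R$, so $\ad$ is orientable too. Write its Euler class as
\[
\varphi(x)=\sum_{i\geq1}\varphi_ix^i\in\MSp^3(\HP^\infty),\qquad\varphi_i\in\MSp_{4i-3}.
\]
The sphere bundle of $\ad$ is $\CP^\infty$. So there is a cofibre sequence of function spectra
\begin{equation}\label{eq:gysin}
\Sigma^{-3}\M^{\HP^\infty_+}\xrightarrow{\ \varphi\ }\M^{\HP^\infty_+}\longrightarrow\M^{\CP^\infty_+}.
\end{equation}
\end{num}

The next lemma is a local form of Bakuradze's relation $\varphi_i^4=0$ \cite{Bak}.

\begin{lm}\label{lm:phi4}
One has $\varphi(x)^4=0$ in $\M_*[[x]]$.
\end{lm}

\begin{proof}
The triple product of $U$, $U$ and the trivial line is $(\ad\oplus\mathbb R)\otimes\mathbb H$. So $F_3(x,x,0)$ is the top Borel class of $\ad\otimes\mathbb H$, which is a unit multiple of $\varphi(x)^4$. Over $P$, the polynomial $F(x,x,0)$ has $0$ as a double root, so $F_3(x,x,0)=0$. By Theorem \ref{thm:structure}(3), this already holds over $W_f$.
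\end{proof}

\begin{prop}\label{prop:convergence}
One has $\mathrm F^4\pi_*\M=0$.
\end{prop}

\begin{proof}
Let $\delta(x)=F_2(x,x,0)$. Over a residue field of $W_f$, a presentation has $\lambda=0$ and $\delta(\pi u)=\pi([2]u)^2\neq0$. So the coefficients of $\delta$, and those of its powers, generate the unit ideal of $W_f$. Put
\[
\M'=\M^{\HP^\infty_+}[1/\delta],\qquad\E=\M^{\CP^\infty_+}[1/\delta].
\]
The map $\M_*\to\M'_*=\M_*[[x]][1/\delta]$ is then injective.

We claim that $\E$ is complex orientable. Let $\ell_0,\ell$ be the tautological line bundles on $\CP^\infty\times\CP^\infty$. For a line bundle $m$, write $H(m)=m\oplus m^{-1}$ for the associated quaternionic line. As real bundles,
\[
\Hom_{\mathbb H}\bigl(H(\ell_0),H(\ell_0\ell)\bigr)\simeq\ell\oplus\ell_0^2\ell.
\]
Restrict the Thom class of \ref{num:euler} to the Thom space of the first summand. This gives a class in $\widetilde\E^4(\Th(\ell))$. On the bottom cell it is an Euler class $w\in\M^2(\CP^\infty)$ of $\ell_0^2$. As real bundles, $(\ell_0^2)^{\oplus4}\simeq H(\ell_0^2)^{\oplus2}$, and the top Borel class of the latter is $\delta$. So $w^4$ is a unit multiple of $\delta$, and $w$ is invertible in $\E_*$. This proves the claim.

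It follows that every map to $\E$ of positive Adams--Novikov filtration is null. By \eqref{eq:gysin}, $\E=\M'/\varphi$. By Lemma \ref{lm:phi4}, $\M'$ is a retract of $\M'/\varphi^4$, which is an iterated extension of four shifts of $\E$. Hence $\mathrm F^4\pi_*\M'=0$.
\end{proof}

\subsection{The Adams--Novikov spectral sequence}

\begin{num}
The ring $\MU_*\MSp=L[q_1,q_2,\dots]$ classifies a formal group law together with a symplectic orientation $x=n+q_1n^2+\cdots$, where $n=-u\cdot[-1](u)$. So the $E_2$-term for $\M$ is
\[
E_2^s=H^s(\cX_f,\cO\oplus\omega),
\]
where $\omega$ is the line bundle of invariant differentials. Here $x$ trivializes $\omega^2$, and the internal degree is recovered from the action which rescales $x$. The Hurewicz map $W_f\to\M_{4*}\to E_2^0=P_f$ is the map of \ref{num:X}.

By Theorem \ref{thm:structure}(2), $B_f$ is faithfully flat over $P_f$, and the gerbe is neutral over it. Flat base change gives
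\[
E_2^*\otimes_{P_f}B_f=H^*(\ZZ/2,\,B_f\oplus B_f^{\mathrm{sgn}})=B_f[a]/(2a),
\]
with $a$ in cohomological degree $1$. Therefore $N=E_2^1$ is an invertible $P_f/\fa$-module, and $E_2^s=N^{\otimes s}$ for $s\geq1$. The group $E_2^s$ lies in stems congruent to $s$ modulo $4$. So $d_r=0$ unless $r\equiv3\pmod4$.
\end{num}

\begin{lm}\label{lm:ray}
The classes $\bar\varphi_i\in N$ of the elements $\varphi_i$ generate $N$ as a $P_f$-module.
\end{lm}

\begin{proof}
Restrict \eqref{eq:gysin} to $\HP^m$ and apply $\MU_*$. We get an exact sequence of sheaves on $\cX_f$,
\[
0\to\cO[x]/(x^{m+1})\to\cO_G/(x^{m+1})\to\omega[x]/(x^{m+1})\to0,
\]
where $\cO_G$ is the sheaf of functions on the formal group. The connecting map sends the Thom class to $\sum\bar\varphi_ix^i$.

Restrict this sequence to a geometric point of characteristic $2$, with field $\kappa$ and automorphism group $\ZZ/2$. The fibre of $N$ there is $H^1(\ZZ/2,\kappa)=\kappa$. The Thom class lifts to an element $\alpha(x)+\beta(x)u$ with $\beta$ a unit, and its coboundary is $\beta(x)([-1](u)-u)$. The group has finite height, so this is non-zero for $m$ large. Hence some $\bar\varphi_i$ is non-zero at the given point.
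\end{proof}

\begin{thm}\label{thm:quillen}
The map $W_f\to\M_{4*}$ is an isomorphism. The group $\M_{4*+1}$ is an invertible $W_f/\fa$-module, generated by the $\varphi_i$. Multiplication identifies $\M_{4*+2}$ with its tensor square, and $\M_{4*+3}=0$.
\end{thm}

\begin{proof}
The differential $d_3$ is a derivation which vanishes on $W_f$ and on the $\bar\varphi_i$. In $E_2^4[[x]]$ one has
\[
\Bigl(\sum\bar\varphi_ix^i\Bigr)^4=\sum\bar\varphi_i^4x^{4i}.
\]
By Lemma \ref{lm:phi4}, each $\bar\varphi_i^4$ is thus a boundary, necessarily for $d_3\colon N\to N^{\otimes4}$. By Lemma \ref{lm:ray}, these elements generate $N^{\otimes4}$, and $d_3(N)\subset d_3(P_f)\cdot N$. So $d_3(P_f)$ generates $N^{\otimes3}$ as a $P_f$-module.

We compute $E_4$ after localizing at a prime of $W_f$. At a prime which does not contain $\fa$, one has $N=0$ and $W_f=P_f$. Consider a prime which contains $\fa$. By Theorem \ref{thm:structure}(2), the localization of $P_f$ is a local ring, so $N$ has a basis $\bar\varphi$ among the $\bar\varphi_i$. Write $\overline W$ for the localization of $W_f/\fa$. By Theorem \ref{thm:structure}(3), for $s\geq1$,
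\[
E_2^s=\overline W\bar\varphi^s\oplus\overline W\sigma\bar\varphi^s.
\]
For $s=0$ the same formula describes $P_f/\fa$. The differential is
\[
d_3(w\bar\varphi^s+w'\sigma\bar\varphi^s)=w'\,d_3(\sigma)\,\bar\varphi^s,
\]
and $d_3(\sigma)$ is a basis of $N^{\otimes3}$ by the first paragraph. So the cycles are $W_f$ for $s=0$, and $\overline W\bar\varphi^s$ for $s\geq1$. Since $d_3(\sigma)$ is a cycle, it equals $w\bar\varphi^3$ for a unit $w\in\overline W$. Every cycle with $s\geq3$ is therefore a boundary.

Let $N'\subset N$ be the $W_f$-submodule generated by the $\bar\varphi_i$. We have shown that $N'$ is an invertible $W_f/\fa$-module, and that
\[
E_4^0=W_f,\qquad E_4^1=N',\qquad E_4^2=N'^{\otimes2},\qquad E_4^s=0\quad(s\geq3).
\]
Thus $E_4=E_\infty$, and all its elements are represented by homotopy classes. Each $\mathrm F^s/\mathrm F^{s+1}$ injects into $E_\infty^s$, and $\mathrm F^4=0$ by Proposition \ref{prop:convergence}. The three remaining lines lie in different stems modulo $4$, which proves the theorem.
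\end{proof}

\subsection{The motivic case}

\begin{thm}\label{thm:motivic}
Let $k\subset\CC$ be algebraically closed. Then $W_f\to(\pi_{4*,2*}\mMSp_k)[1/f]$ is an isomorphism.
\end{thm}

\begin{proof}
It suffices to show that Betti realization $\mathrm{Re}$ induces isomorphisms $\pi_{4m,2m}\mMSp\to\MSp_{4m}$. We follow the method of Levine \cite{Lev2}. For a prime $\ell$, let $C(E)$ be the fibre of the map of spectra $\mathrm{map}(\mathbf 1,E/\ell)\to\mathrm{Re}(E)/\ell$. We claim that $\pi_pC(S^{2w,w})=0$ for $p\geq-1$ and all $w$.

The $q$-th slice of $S^{2w,w}$ is a finite sum of spectra $\Sigma^{2q-s,q}\mathbf HM$, with $s\geq0$ and $M$ a finitely generated abelian group \cite{Lev2}. For $q\geq0$, the functor $C$ vanishes on these, because $H^*(k,\ZZ/\ell(q))$ is $\ZZ/\ell$ in degree $0$. For $q<0$ the source is zero, and the target has homotopy in degrees at most $2q+1\leq-1$. The claim follows, because the slice tower converges on both sides \cite{Lev1,Lev2}.

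The spectrum $E=\Sigma^{-4m,-2m}\mMSp$ is built from spheres $S^{4i,2i}$ by extensions and filtered colimits, using the decomposition of quaternionic Grassmannians \cite{PW1}. So realization is bijective on $\pi_0$ and $\pi_1$ of $E\wedge\QQ/\ZZ$. Rationally, $E$ is a sum of Tate motives $\QQ(2i)[4i]$. Their $\pi_1$ vanishes, and their $\pi_0$ is $\QQ$ for $i=0$ and zero otherwise, as in topology. The five lemma concludes the proof.
\end{proof}

\section{Symplectic Landweber exactness}

\subsection{The exact functor theorem}

\begin{num}
Let $\Gamma=W[q_0^{\pm1},q_1,\dots]$ be the Hopf algebroid which classifies balanced laws together with a change of coordinate $x\mapsto\sum q_ix^{i+1}$. Its comodules are the graded comodules over the Hopf algebroid of strict changes of coordinate.

One has $\MSp_*\MSp=\MSp_*[q_1,q_2,\dots]$, where the $q_i$ relate the two orientations. So $\MSp_*(X)$ is naturally a $\Gamma$-comodule. The same holds for $\mMSp_{**}(X)$ over the fields of Proposition \ref{prop:geometric}; see \cite{PW2}.

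We use Landweber's theorem in the following form \cite{Lan,NSO}. An $L$-algebra $S$ is \emph{Landweber exact} if $p,v_1,v_2,\dots$ is a regular sequence on $S$ for every prime $p$. This holds if and only if $\Spec S$ is flat over the stack of formal groups.
\end{num}

\begin{thm}\label{thm:left}
Let $F$ be a graded balanced law of finite height over $R$. The following conditions are equivalent:
\begin{enumerate}
\item the functor $M\mapsto M\otimes_WR$ is exact on $\Gamma$-comodules;
\item the $L$-algebra $R\otimes_WB$ is Landweber exact.
\end{enumerate}
If they hold, then $\E_*(X)=\MSp_*(X)\otimes_WR$ is a multiplicative $\Sp$-oriented homology theory with law $F$. Its coefficients are
\[
\E_{4*}=R,\qquad\E_{4*+1}=N'_R,\qquad\E_{4*+2}=N'^{\otimes2}_R,\qquad\E_{4*+3}=0,
\]
where $N'_R$ is an invertible $R/\fa R$-module.

For $k$ as in Proposition \ref{prop:geometric}, $\mMSp_{**}(X)\otimes_WR$ is likewise a homology theory on $\SH(k)$. If $k\subset\CC$ is algebraically closed, its coefficient ring in bidegrees $(4*,2*)$ is $R$.
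\end{thm}

\begin{proof}
Write $R[q]=R\otimes_W\Gamma$, viewed as a $W$-algebra through the transformed law. For a comodule $M$ there is a natural isomorphism $M\otimes_WR[q]\simeq(M\otimes_WR)[q]$. Together with the use of extended comodules, this shows that (1) is equivalent to the flatness of $R[q]$ over $W$. The transformed law has finite height. So, by Theorem \ref{thm:structure}(1), this is equivalent to the flatness of $R[q]\otimes_WB^\sharp$ over $B^\sharp$.

Put $R^\sharp=R\otimes_WB^\sharp$. Composing $\pi$ with the change of coordinate identifies the presentations of $F$ with those of the transformed law. This gives
\[
R[q]\otimes_WB^\sharp\simeq R^\sharp[c_0'^{\pm1},c_1',\dots],
\]
where the $c_i'$ are the coefficients of the composite series. The structure map from $B^\sharp$ extends $L[\lambda]/(\lambda^2)\to R^\sharp$ by $c_i\mapsto c_i'$. So (1) holds if and only if $R^\sharp$ is flat over $L[\lambda]/(\lambda^2)$. This in turn is equivalent to the following two conditions:
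\begin{enumerate}[label=(\alph*)]
\item $R^\sharp/\lambda=R\otimes_WB$ is flat over $L$;
\item the annihilator of $\lambda$ in $R^\sharp$ is $\lambda R^\sharp$.
\end{enumerate}
Changes of the coordinate $u$ act on $R\otimes_WB$ compatibly with their action on $L$. So (a) is equivalent to flatness over the stack of formal groups, that is, to (2).

It remains to see that (a) implies (b). Moving the origin to $\lambda/2$ gives an isomorphism of $W$-algebras $B^\sharp[1/2]\simeq B[1/2][\lambda]/(\lambda^2)$ which preserves $\lambda$. So (b) holds after inverting $2$. If $r\lambda=0$, then $2^ir\in\lambda R^\sharp$ for some $i$. By (a) the ring $R^\sharp/\lambda$ is torsion-free, so $r\in\lambda R^\sharp$.

Condition (1) shows that the two functors in the statement are homology theories. They inherit their products and orientations from $\MSp$ and $\mMSp$. Since $\fh R=R$, their coefficients can be computed after inverting the homogeneous elements of $\fh$, where Theorems \ref{thm:quillen} and \ref{thm:motivic} apply.
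\end{proof}

\begin{rem}
By Brown representability these theories are represented by spectra, in the motivic case when $k$ is countable. As in \cite{NSO}, the product lifts to a ring structure up to phantom maps. In this sense, every law which satisfies (2) is representable over $\overline\QQ$ with its given ring of coefficients.
\end{rem}

\subsection{Examples}

\begin{num}\label{num:test}
Suppose that the universal law over $R\otimes_WP$ comes from an object $(G,x)$ of $\cX$ defined over this ring. By Theorem \ref{thm:structure}(2), $R\otimes_WB$ has an \'etale double cover which classifies the coordinates on $G$. So condition (2) of Theorem \ref{thm:left} holds if and only if $G$ is Landweber exact over $R\otimes_WP$.
\end{num}

\begin{ex}
Let $R=\KO_{4*}=\ZZ[2\sigma,\sigma^{\pm2}]\subset\ZZ[\sigma^{\pm1}]$, with the multiplicative law. Its associated two-valued law has $2x+2y+\sigma xy$ as the sum of its values, for a suitable choice of the sign of $\sigma$. So $\sigma$ comes from $P$, and $R\otimes_WP\to\ZZ[\sigma^{\pm1}]$ is surjective. Moreover $2$ and $2\sigma$ lie in $\fa R$.

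By Theorem \ref{thm:structure}(3), $(R\otimes_WP)/R$ is an invertible module over $R/\fa R$, which is a quotient of $\FF_2[\sigma^{\pm2}]$. It surjects onto $\ZZ[\sigma^{\pm1}]/R\simeq\FF_2[\sigma^{\pm2}]$. Hence $R\otimes_WP=\ZZ[\sigma^{\pm1}]$. The formal group over this ring is multiplicative, so it is Landweber exact. Theorem \ref{thm:left} gives the homology theory $\MSp_*(X)\otimes_W\KO_{4*}$, which is the Conner--Floyd description of $\KO$.
\end{ex}

\begin{ex}\label{ex:higher}
Let $G$ be a Landweber exact formal group law over a ring $S$, with $[2]_G\neq0$ over every residue field. For instance, take the universal deformation of a law of any finite height in characteristic $2$, or the formal group of the universal smooth Weierstrass curve. Put
\[
R=S[\lambda,c^{\pm1}]/(\lambda^2),\qquad\deg c=-1,
\]
and let $F$ be the law presented by $(G,\lambda,cn)$.

By Theorem \ref{thm:structure}(2), $R\otimes_WP=S[t,c^{\pm1}]/(t^2)$. This ring is flat over $S$, so \ref{num:test} applies. We obtain a $4$-periodic $\Sp$-oriented theory with $\E_{4*}=R$ and $\E_{4*+3}=0$, in which $\E_{4*+1}$ and $\E_{4*+2}$ are invertible $(S/2)[c^{\pm1}]$-modules. If $S/2\neq0$, some $\varphi_i$ is non-zero in $\E_*$. Since $\varphi_i$ has positive Adams--Novikov filtration, $\E$ is not complex orientable. The motivic form of $\E$ plays, at the height of $G$, the role of Hermitian $K$-theory.
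\end{ex}

\begin{thebibliography}{CDFH}

\bibitem[Bak]{Bak} M. Bakuradze, \emph{The transfer and symplectic cobordism}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4385--4399.

\bibitem[BG]{BG} J. C. Becker and D. H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem[BGV]{BGV} V. M. Buchstaber, A. A. Gaifullin and A. P. Veselov, \emph{Classification of involutive commutative two-valued groups}, Russian Math. Surveys \textbf{77} (2022).

\bibitem[BK]{BK} V. Buchstaber and M. Kornev, \emph{Logarithm of the universal two-valued formal group}, arXiv:2609.15878.

\bibitem[BM]{BM} A. Baker and J. Morava, \emph{$MSp$ localized away from $2$ and odd formal group laws}, arXiv:1403.2596.

\bibitem[BN]{BN} V. M. Buchstaber and S. P. Novikov, \emph{Formal groups, power systems and Adams operators}, Math. USSR-Sb. \textbf{13} (1971).

\bibitem[Buc]{Buc} V. M. Buchstaber, \emph{Topological applications of the theory of two-valued formal groups}, Math. USSR-Izv. \textbf{12} (1978), 125--177.

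\bibitem[CDFH]{CDFH} D. Coulette, F. D\'eglise, J. Fasel and J. Hornbostel, \emph{Formal ternary laws and Buchstaber's $2$-groups}, arXiv:2112.03646.

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.

\bibitem[DF]{DF} F. D\'eglise and J. Fasel, \emph{Quadratic Riemann-Roch formulas}, arXiv:2403.09266.

\bibitem[Gig]{Gig} P. Gigli, \emph{Generators of the algebraic symplectic bordism ring}, arXiv:2502.01404.

\bibitem[GR]{GR} V. Gorbunov and N. Ray, \emph{Orientations of Spin bundles and symplectic cobordism}, Publ. Res. Inst. Math. Sci. \textbf{28} (1992), 39--55.

\bibitem[Hua]{Hua} T. Huang, \emph{On $\eta$-periodic formal ternary laws}, arXiv:2607.06795.

\bibitem[Lan]{Lan} P. S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976), 591--610.

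\bibitem[Lev1]{Lev1} M. Levine, \emph{Convergence of Voevodsky's slice tower}, Doc. Math. \textbf{18} (2013), 907--941.

\bibitem[Lev2]{Lev2} M. Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. \textbf{7} (2014), 327--362.

\bibitem[Lev3]{Lev3} M. Levine, \emph{Motivic Euler characteristics and Witt-valued characteristic classes}, Nagoya Math. J. \textbf{236} (2019), 251--310.

\bibitem[Mor]{Mor} J. Morris, \emph{Periodic phenomena in stable motivic homotopy theory}, arXiv:2607.18165.

\bibitem[NSO]{NSO} N. Naumann, M. Spitzweck and P. A. {\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. \textbf{14} (2009), 551--593.

\bibitem[PW1]{PW1} I. Panin and C. Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, arXiv:1011.0649.

\bibitem[PW2]{PW2} I. Panin and C. Walter, \emph{On the algebraic cobordism spectra MSL and MSp}, arXiv:1011.0651.

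\bibitem[PW3]{PW3} I. Panin and C. Walter, \emph{On the relation of symplectic algebraic cobordism to hermitian $K$-theory}, Proc. Steklov Inst. Math. \textbf{307} (2019).

\bibitem[Qui]{Qui} D. Quillen, \emph{On the formal group laws of unoriented and complex cobordism theory}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1293--1298.

\bibitem[Ray]{Ray} N. Ray, \emph{Indecomposables in $\mathrm{Tors}\,MSp_*$}, Topology \textbf{10} (1971), 261--270.

\bibitem[Shi]{Shi} K. Shimakawa, \emph{Remarks on the coefficient ring of quaternionic oriented cohomology theories}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976).

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TK]{TK} H. Toda and K. Kozima, \emph{The symplectic Lazard ring}, J. Math. Kyoto Univ. \textbf{22} (1982), 131--153.

\bibitem[Wei]{Wei} A. Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

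\end{thebibliography}

\end{document}
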